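\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering for NLS on the hyperbolic plane]{A short proof of scattering for the radial cubic NLS on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Staffilani and Yu that the cubic, defocusing nonlinear Schr\"odinger equation on $\h^2$ is globally well-posed and scatters for radial data in $H^s(\h^2)$, $s>\frac34$. We subtract the whole linear evolution from the solution. One energy identity and one Morawetz identity then bound the energy of the remainder by a sublinear function of itself. This replaces the high-low decomposition, its iteration and the bootstrap argument. It also shows that the Duhamel term is bounded in $H^1$ for all time.
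\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{align}\label{NLS}
\begin{cases}
i\partial_t u+\Delta u=|u|^2u, & t\in\R,\quad x\in\h^2,\\
u(0,x)=\phi(x),
\end{cases}
\end{align}
where $\Delta$ is the Laplace--Beltrami operator of the hyperbolic plane and $\phi$ is radial. Smooth solutions have constant mass and energy,
\begin{align*}
M(u)=\int_{\h^2}|u|^2\,dx,\qquad E(u)=\int_{\h^2}\frac12|\nabla u|^2+\frac14|u|^4\,dx.
\end{align*}
Our aim is a simple proof of global well-posedness and scattering for data whose energy may be infinite.

We begin with the corresponding problem in $\R^2$. Bourgain \cite{B} obtained the first large data global result below $H^1$ with his high-low method, in which the low and high frequencies of the datum are evolved separately and regrouped after each time step. The I-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1} gave global well-posedness for $s>\frac47$. Scattering in $L^2(\R^2)$ was proved by Killip, Tao and Visan \cite{KTV} for radial data and by Dodson \cite{D1} in general. Wang \cite{W} has recently given another proof of Dodson's theorem.

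On hyperbolic spaces, scattering in $H^1$ was studied by Banica, Carles and Staffilani \cite{BCS}, Anker and Pierfelice \cite{AP}, and Ionescu and Staffilani \cite{IS}. Below $H^1$, Staffilani and Yu \cite{SY} adapted the high-low method to \eqref{NLS} and proved global well-posedness and scattering for radial data when $s>\frac34$. Radial results in $\h^3$ followed in the work of Ma \cite{Ma} and of Wilson and Yu \cite{WY}. Gavrus \cite{G} recently proved global well-posedness for \eqref{NLS} without symmetry when $s>\frac47$, using bilinear Strichartz estimates and the I-method. His bounds grow with time and do not give scattering.

We prove the main theorem of \cite{SY}, Theorem 1.1 there, in the following form.

\begin{thm}\label{thm Main}
Let $s>\frac34$ and let $\phi\in H^s(\h^2)$ be radial. Then \eqref{NLS} has a unique solution $u\in C(\R;H^s(\h^2))$, and the map $\phi\mapsto u\in L^\infty(\R;H^s(\h^2))$ is Lipschitz on bounded sets of radial data. There exist $u_\pm\in H^s(\h^2)$ such that
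\begin{align}\label{eq Scattering}
\lim_{t\to\pm\infty}\norm{u(t)-e^{it\Delta}u_\pm}_{H^s(\h^2)}=0.
\end{align}
Moreover, for a constant $C$ depending only on $s$,
\begin{align}\label{eq Bound}
\norm{u}_{L^4(\R\times\h^2)}+\sup_{t\in\R}\norm{u(t)-e^{it\Delta}\phi}_{H^1(\h^2)}\le C\big(1+\norm{\phi}_{H^s(\h^2)}\big)^C.
\end{align}
\end{thm}

\begin{rmk}
We compare the two proofs. In \cite{SY} the datum is cut at a large frequency with heat-flow projections, and the solution is written as a sum of three pieces. One piece is shown to gain regularity, through homogeneous and inhomogeneous local smoothing estimates, on intervals where the $L^4_{t,x}$ norm is small. The energy increments are summed over these intervals, and a Morawetz estimate with error terms closes a bootstrap argument that fixes the cutoff.

Here \eqref{eq Bound} is proved on an arbitrary time interval in one step. There is no cutoff parameter, smallness condition or continuity argument, and the Morawetz identity has no error terms. We quote only the Strichartz estimates and standard properties of Sobolev spaces. We do not discuss the extension to powers $p>3$ sketched in \cite{SY}.
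\end{rmk}

\subsection{Blue print of the proof}
Write $u=\psi+\zeta$ with $\psi=e^{it\Delta}\phi$, and let $A=\sup_t\norm{\nabla\zeta(t)}_{L^2}$. The modified energy $\E=\frac12\norm{\nabla\zeta}_{L^2}^2+\frac14\norm{u}_{L^4}^4$ satisfies
\begin{align*}
|\E'(t)|\le 3\int_{\h^2}|u|^2\,|u_r|\,|\psi_r|\,dx,
\end{align*}
where $r$ is the distance to the origin. After integration in time, the three factors are treated as follows.
\begin{itemize}
\item The Morawetz identity controls a weighted $L^2_{t,x}$ norm of $u_r$ by the $H^{1/2}$ norm of $u$. By conservation of mass, this factor costs only $A^{1/2}$.
\item The same identity and the Strichartz estimates control $\psi_r$ by $\norm{\phi}_{H^s}$, both in that weighted norm and locally in $L^2_tL^q_x$. Since $s>\frac34$, we can take $q>4$.
\item Sobolev embeddings then control $|u|^2$ by $\norm{u}_{H^\sigma}^2$ with $\sigma=\frac12+\frac1q<\frac34$. This factor costs $A^{2\sigma}$.
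\end{itemize}
Thus $A^2\lesssim 1+A^{2\sigma+\frac12}$. The exponent on the right is less than $2$, so $A$ is bounded. The Morawetz identity then bounds $\norm{u}_{L^4_{t,x}}$, and the rest is routine.

The ingredients have the following sources. The Morawetz multiplier is that of Ionescu and Staffilani \cite{IS}. The pairing of local smoothing with radial Sobolev embedding for \eqref{NLS} is from \cite{SY}. Subtracting a rough linear wave and coupling an energy of this type to Morawetz and local smoothing estimates is the scheme of Killip, Murphy and Visan \cite{KMV} and of Dodson, L\"uhrmann and Mendelson \cite{DLM} for random data in $\R^4$. Related modified energies are used for deterministic data in $\R^3$ by Dodson \cite{D2} and by Shen and Wu \cite{SW}. Our contribution is to observe that on $\h^2$ the Hessian term in the Morawetz identity for $u$ itself makes the energy increment sublinear.

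Section \ref{sec Prelim} fixes notation and recalls the standard tools. The energy increment is computed in Section \ref{sec Energy}, and the Morawetz estimates are derived in Section \ref{sec Morawetz}. Section \ref{sec GWP} combines them to prove Theorem \ref{thm Main}.

\section{Preliminaries}\label{sec Prelim}

\subsection{Notations}
Spatial norms and integrals are taken over $\h^2$ unless another set is shown, and $\inner{f,g}=\int f\bar g\,dx$. Constants implied by $\lesssim$ depend only on the exponents involved, and never on a time interval. We set
\begin{align*}
\Lambda=(1-\Delta)^{1/2},\qquad \norm{f}_{W^{\alpha,p}}=\norm{\Lambda^\alpha f}_{L^p},\qquad H^\alpha=W^{\alpha,2}.
\end{align*}
A solution of \eqref{NLS} is a solution of the associated Duhamel equation.

\subsection{Geometry of the domain $\h^2$}
In polar coordinates the metric is $dr^2+\sinh^2r\,d\omega^2$, and $dx=\sinh r\,dr\,d\omega$. A radial function satisfies $|\nabla f|=|f_r|$. Throughout,
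\begin{align*}
B=\{r\le1\},\qquad m(r)=\frac1{1+\cosh r}.
\end{align*}
Note that $m\gtrsim1$ on $B$ and $m\gtrsim1/\sinh r$ outside $B$.

Functions of $\Delta$ preserve radial symmetry. By the spectral theorem, the radial subspaces $H^\alpha_\rad$, $\alpha\in\R$, form a complex interpolation scale, and $\norm{f}_{H^\alpha}\le\norm{f}_{L^2}^{1-\alpha}\norm{f}_{H^1}^{\alpha}$ for $0\le\alpha\le1$. Radial $C_c^\infty$ functions are dense in each $H^\alpha_\rad$.

\subsection{Tools on $\h^2$}
A pair $(p,q)$ is admissible if $(p,q)=(\infty,2)$, or if $2\le p<\infty$, $2<q<\infty$ and $\frac1p+\frac1q\ge\frac12$. In particular, $(4,4)$ is admissible, and so is $(2,q)$ for every $2<q<\infty$.

\begin{thm}[Strichartz estimates \cite{AP}; see also \cite{IS}]\label{thm Strichartz}
Let $(p,q)$ and $(\tilde p,\tilde q)$ be admissible. If $i\partial_tw+\Delta w=G$ on an interval $I$ containing $t_0$, then
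\begin{align*}
\norm{w}_{L^p_tL^q_x(I\times\h^2)}\lesssim\norm{w(t_0)}_{L^2}+\norm{G}_{L^{\tilde p'}_tL^{\tilde q'}_x(I\times\h^2)}.
\end{align*}
\end{thm}

The next facts are the usual Euclidean ones, which remain true on manifolds of bounded geometry. See \cite[Chapter 7]{Tr}, and also \cite{BPTV} with $\h^2$ viewed as the $ax+b$ group.

\begin{lem}[Sobolev spaces]\label{lem Sobolev}
Let $1<p<\infty$ and $\alpha\ge0$.
\begin{enumerate}
\item $\norm{f}_{L^p}\lesssim\norm{f}_{W^{\alpha,p}}$ and $\norm{\nabla f}_{L^p}\lesssim\norm{f}_{W^{1,p}}$.
\item $H^\alpha\hookrightarrow L^{2/(1-\alpha)}$ if $\alpha<1$, and $H^\alpha$ is an algebra if $\alpha>1$.
\item If $1<p_j<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$, then
\begin{align*}
\norm{fg}_{W^{\alpha,p}}\lesssim\norm{f}_{W^{\alpha,p_1}}\norm{g}_{L^{p_2}}+\norm{f}_{L^{p_3}}\norm{g}_{W^{\alpha,p_4}}.
\end{align*}
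\end{enumerate}
\end{lem}

We also need the analogue of Strauss's inequality \cite{St}.

\begin{lem}[Radial Sobolev embedding]\label{lem Radial}
If $\sigma>\frac12$ and $f$ is radial, then $\sinh r\,|f(r)|^2\lesssim\norm{f}_{H^\sigma}^2$ for all $r>0$.
\end{lem}

\begin{proof}
For $g\in H^1_\rad$, since $\sinh$ is increasing,
\begin{align*}
\sinh r\,|g(r)|^2\le2\int_r^\infty|g|\,|g_\rho|\sinh\rho\,d\rho\lesssim\norm{g}_{L^2}\norm{g}_{H^1}.
\end{align*}
Taking $g=f_k=\mathbf 1_{[2^k,2^{k+1})}(\Lambda)f$ gives $(\sinh r)^{1/2}|f_k(r)|\lesssim2^{k(\frac12-\sigma)}\norm{f}_{H^\sigma}$. Now sum over $k\ge0$.
\end{proof}

\section{Energy increment on $\h^2$}\label{sec Energy}

Let $I$ be a compact interval containing $0$. We call a solution of \eqref{NLS}, or of the linear equation, \emph{regular} if it belongs to $C(I;H^3_\rad)$. By the equation it then belongs to $C^1(I;H^1)$, which justifies all the time derivatives below, as well as conservation of mass. Spacetime norms are taken over $I\times\h^2$ unless another set is shown.

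Given a regular solution $u$ of \eqref{NLS}, define
\begin{align}\label{eq Decomposition}
\psi=e^{it\Delta}\phi,\qquad\zeta=u-\psi,\qquad\E(t)=\frac12\norm{\nabla\zeta(t)}_{L^2}^2+\frac14\norm{u(t)}_{L^4}^4.
\end{align}

\begin{prop}[Energy increment]\label{prop Energy}
Let $2<q<\infty$ and $\sigma=\frac12+\frac1q$. For all $t\in I$,
\begin{align*}
|\E(t)-\E(0)|\lesssim\norm{u}_{L^\infty_tH^\sigma_x}^2\,\norm{\sqrt m\,u_r}_{L^2_{t,x}}\Big(\norm{\sqrt m\,\psi_r}_{L^2_{t,x}}+\norm{\psi_r}_{L^2_tL^q_x(I\times B)}\Big).
\end{align*}
\end{prop}

\begin{proof}
Put $F=|u|^2u$. Then $F-\Delta\zeta=i\zeta_t$ and $\psi_t=i\Delta\psi$, so
\begin{align*}
\E'=\re\inner{F-\Delta\zeta,\zeta_t}+\re\inner{F,\psi_t}=\im\inner{F,\Delta\psi}=-\im\int F_r\,\overline{\psi_r}\,dx.
\end{align*}
Hence $|\E'|\le3\int|u|^2|u_r||\psi_r|\,dx$. Outside $B$, Lemma \ref{lem Radial} gives $|u|^2\lesssim m\norm{u}_{H^\sigma}^2$, and therefore
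\begin{align*}
\int_{\h^2\setminus B}|u|^2|u_r||\psi_r|\,dx\lesssim\norm{u}_{H^\sigma}^2\norm{\sqrt m\,u_r}_{L^2}\norm{\sqrt m\,\psi_r}_{L^2}.
\end{align*}
On $B$ we take $p=2/(1-\sigma)$, so that $\frac2p+\frac12+\frac1q=1$ and $H^\sigma\hookrightarrow L^p$. By H\"older's inequality,
\begin{align*}
\int_B|u|^2|u_r||\psi_r|\,dx\le\norm{u}_{L^p}^2\norm{u_r}_{L^2(B)}\norm{\psi_r}_{L^q(B)}\lesssim\norm{u}_{H^\sigma}^2\norm{\sqrt m\,u_r}_{L^2}\norm{\psi_r}_{L^q(B)}.
\end{align*}
Add the two bounds and apply the Cauchy--Schwarz inequality in time.
\end{proof}

\section{Morawetz estimates on $\h^2$}\label{sec Morawetz}

The following is the radial case of the computation in \cite{IS}. We keep the Hessian term and bound the Morawetz action in $H^{1/2}$, as is done in the Euclidean setting in \cite{CKSTT2}.

\begin{prop}[Morawetz estimate]\label{prop Morawetz}
Let $\mu\in\{0,1\}$, and let $w$ be a regular solution of $i\partial_tw+\Delta w=\mu|w|^2w$ on $I$. Then
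\begin{align*}
\norm{\sqrt m\,w_r}_{L^2_{t,x}}^2+\mu\norm{w}_{L^4_{t,x}}^4\lesssim\norm{w}_{L^\infty_tH^{1/2}_x}^2.
\end{align*}
\end{prop}

\begin{proof}
Let $h(r)=\tanh(r/2)$ and $Tf=hf_r+\frac12f$. We have $h'=m$ and $h\sinh r=\cosh r-1$, so an integration by parts gives
\begin{align*}
\int hg_r\,dx=-\int g\,dx\qquad\text{for radial }g\in C_c^\infty.
\end{align*}
Let $f,k\in C_c^\infty$ be radial. Choosing in turn $g=f\bar k$, $g=|f_r|^2$ and $g=|f|^4$, we find
\begin{align*}
\inner{Tf,k}&=-\inner{f,Tk},\\
\re\inner{Tf,-\Delta f}&=\int m|f_r|^2+\tfrac12h\,\partial_r|f_r|^2+\tfrac12|f_r|^2\,dx=\int m|f_r|^2\,dx,\\
\re\inner{Tf,|f|^2f}&=\int\tfrac14h\,\partial_r|f|^4+\tfrac12|f|^4\,dx=\frac14\int|f|^4\,dx.
\end{align*}
Since $T:H^1_\rad\to L^2_\rad$ is bounded, the first identity extends by density to $H^1_\rad$, and the other two extend to $H^2_\rad$. As $w_t=-i(-\Delta w+\mu|w|^2w)$, they yield
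\begin{align}\label{eq Identity}
\frac d{dt}\im\inner{Tw,w}=2\im\inner{Tw,w_t}=2\int m|w_r|^2\,dx+\frac\mu2\int|w|^4\,dx.
\end{align}
By the first identity and duality, $T$ is also bounded from $L^2_\rad$ to $H^{-1}_\rad$. Interpolation gives $T:H^{1/2}_\rad\to H^{-1/2}_\rad$, so $|\inner{Tw,w}|\lesssim\norm{w}_{H^{1/2}}^2$. It remains to integrate \eqref{eq Identity} over $I$.
\end{proof}

The next statement is where the condition $s>\frac34$ enters.

\begin{cor}[Linear smoothing]\label{cor Linear}
Let $\frac34<s<1$. There is $q=q(s)\in(4,\infty)$ such that, for radial $\phi$ and $\psi=e^{it\Delta}\phi$,
\begin{align*}
\norm{\sqrt m\,\psi_r}_{L^2_{t,x}(\R\times\h^2)}+\norm{\psi_r}_{L^2_tL^q_x(\R\times B)}\lesssim\norm{\phi}_{H^s}.
\end{align*}
\end{cor}

\begin{proof}
Proposition \ref{prop Morawetz} with $\mu=0$, together with density, bounds the first term by $\norm{\phi}_{H^{1/2}}$. In particular,
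\begin{align*}
\norm{\psi_r}_{L^2_tL^2_x(\R\times B)}\lesssim\norm{\phi}_{H^{1/2}}.
\end{align*}
For any $2<q_1<\infty$, Lemma \ref{lem Sobolev}(1) and Theorem \ref{thm Strichartz} give
\begin{align*}
\norm{\psi_r}_{L^2_tL^{q_1}_x(\R\times B)}\lesssim\norm{e^{it\Delta}\Lambda\phi}_{L^2_tL^{q_1}_x(\R\times\h^2)}\lesssim\norm{\phi}_{H^1}.
\end{align*}
Complex interpolation with parameter $2s-1$ shows that $\phi\mapsto\psi_r$ is bounded from $H^s_\rad$ to $L^2_tL^q_x(\R\times B)$, where
\begin{align*}
\frac1q=1-s+\frac{2s-1}{q_1}.
\end{align*}
Since $1-s<\frac14$, we have $q>4$ when $q_1$ is large.
\end{proof}

\section{Global well-posedness and scattering on $\h^2$}\label{sec GWP}

We now prove Theorem \ref{thm Main}. Step 1 is the main point. Steps 2 to 4 are the standard deduction of the theorem from a spacetime bound, in the manner of \cite{CW}.

\subsection{Step 1: the a priori bound}

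\begin{prop}\label{prop Apriori}
Let $s>\frac34$. There is $C=C(s)$ such that every regular solution of \eqref{NLS} on a compact interval $I\ni0$ satisfies
\begin{align*}
\norm{u}_{L^4_{t,x}}+\norm{\zeta}_{L^\infty_tH^1_x}\le C\big(1+\norm{\phi}_{H^s}\big)^C.
\end{align*}
\end{prop}

\begin{proof}
Lowering $s$ only strengthens the claim, so we may assume $s<1$. Take $q>4$ from Corollary \ref{cor Linear}, so that $\sigma=\frac12+\frac1q<\frac34<s$. Set
\begin{align*}
K=1+\norm{\phi}_{H^s},\qquad A=K+\norm{\nabla\zeta}_{L^\infty_tL^2_x}.
\end{align*}
The number $A$ is finite because $u$ is regular and $I$ is compact. Conservation of mass gives $\norm{\zeta(t)}_{L^2}\le2K$, and hence $\norm{\zeta(t)}_{H^1}\lesssim A$. Thus, for $0\le\alpha\le s$ and $t\in I$,
\begin{align}\label{eq Interpolation}
\norm{u(t)}_{H^\alpha}\le\norm{\phi}_{H^\alpha}+\norm{\zeta(t)}_{L^2}^{1-\alpha}\norm{\zeta(t)}_{H^1}^\alpha\lesssim K^{1-\alpha}A^\alpha.
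\end{align}
By Proposition \ref{prop Morawetz} and the case $\alpha=\frac12$,
\begin{align}\label{eq Morawetz u}
\norm{\sqrt m\,u_r}_{L^2_{t,x}}^2+\norm{u}_{L^4_{t,x}}^4\lesssim KA.
\end{align}
Since $\zeta(0)=0$ and $H^{1/2}\hookrightarrow L^4$, we have $\E(0)\lesssim K^4$. Insert \eqref{eq Interpolation} with $\alpha=\sigma$, \eqref{eq Morawetz u} and Corollary \ref{cor Linear} into Proposition \ref{prop Energy}. This gives
\begin{align*}
A^2\lesssim K^2+\sup_I\E\lesssim K^4+\big(K^{1-\sigma}A^\sigma\big)^2(KA)^{1/2}K=K^4+K^{4-\gamma}A^\gamma,
\end{align*}
where $\gamma=2\sigma+\frac12<2$. Therefore $A\lesssim K^{(4-\gamma)/(2-\gamma)}$, and \eqref{eq Morawetz u} bounds the $L^4_{t,x}$ norm.
\end{proof}

\subsection{Step 2: persistence of regularity and stability}
For $\alpha\ge0$ and any interval $J$, write
\begin{align*}
\norm{w}_{Y^\alpha(J)}=\norm{\Lambda^\alpha w}_{L^4(J\times\h^2)},\qquad\norm{w}_{X^\alpha(J)}=\norm{w}_{L^\infty(J;H^\alpha)}+\norm{w}_{Y^\alpha(J)}.
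\end{align*}
Two applications of Lemma \ref{lem Sobolev}(3) and H\"older's inequality in time give
\begin{align}\label{eq Trilinear}
\norm{\Lambda^\alpha(f_1f_2f_3)}_{L^{4/3}(J\times\h^2)}\lesssim\sum_{j=1}^3\norm{f_j}_{Y^\alpha(J)}\prod_{l\ne j}\norm{f_l}_{Y^0(J)}.
\end{align}
So, by Theorem \ref{thm Strichartz}, any two solutions $u,v\in X^\alpha(J)$ of the cubic equation satisfy, for $t_0\in J$,
\begin{align*}
\norm{u}_{X^\alpha(J)}&\lesssim\norm{u(t_0)}_{H^\alpha}+\norm{u}_{Y^0(J)}^2\norm{u}_{X^\alpha(J)},\\
\norm{u-v}_{X^\alpha(J)}&\lesssim\norm{u(t_0)-v(t_0)}_{H^\alpha}+\big(\norm{u}_{Y^\alpha(J)}+\norm{v}_{Y^\alpha(J)}\big)^2\norm{u-v}_{X^\alpha(J)}.
\end{align*}
Now let $u,v\in X^\alpha(I)$ be solutions on an interval $I\ni0$, possibly unbounded. For each of the two inequalities, cut $I$ into intervals $J$ on which the squared factor is small enough to absorb the last term. The number of intervals depends only on $\alpha$ and on the value of that factor on $I$. Iterating outward from $t=0$, we obtain a nondecreasing function $\Phi_\alpha$, independent of $I$, such that
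\begin{align}
\norm{u}_{X^\alpha(I)}&\le\Phi_\alpha\big(\norm{u}_{L^4(I\times\h^2)}\big)\,\norm{u(0)}_{H^\alpha},\label{eq Persistence}\\
\norm{u-v}_{X^\alpha(I)}&\le\Phi_\alpha\big(\norm{u}_{Y^\alpha(I)}+\norm{v}_{Y^\alpha(I)}\big)\,\norm{u(0)-v(0)}_{H^\alpha}.\label{eq Stability}
\end{align}

\subsection{Step 3: proof of global well-posedness}
Fix $s>\frac34$ and $k\ge\max\{s,3\}$. Suppose first that $\phi\in H^k_\rad$. Since $H^k$ is an algebra, Picard iteration gives a maximal solution, continuous in $H^k_\rad$, whose $H^k$ norm blows up at any finite endpoint of its lifespan. On each compact interval $I\ni0$ in the lifespan, $u$ is regular and $|u|^2u\in L^1_tH^k_x$. Hence $u\in X^\alpha(I)$ for $0\le\alpha\le k$, by Theorem \ref{thm Strichartz}. Proposition \ref{prop Apriori} and \eqref{eq Persistence} with $\alpha=k$ bound $\norm{u}_{X^k(I)}$ independently of $I$. Thus $u$ is global and satisfies \eqref{eq Bound}. By \eqref{eq Persistence} with $\alpha=s$, the norm $\norm{u}_{X^s(\R)}$ is bounded in terms of $s$ and $\norm{\phi}_{H^s}$ alone.

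For general $\phi\in H^s_\rad$, let $u_n$ be the solution with datum $\phi_n=\mathbf 1_{[1,n]}(\Lambda)\phi\in H^k_\rad$. Then $\norm{\phi_n}_{H^s}\le\norm{\phi}_{H^s}$ and $\phi_n\to\phi$ in $H^s$. The sequence $u_n$ is bounded in $X^s(\R)$, so it is Cauchy there by \eqref{eq Stability}. Its limit $u$ lies in $C(\R;H^s)\cap X^s(\R)$. Since $H^s\hookrightarrow L^6$, the nonlinearities converge in $L^\infty_tL^2_x$, and $u$ solves \eqref{NLS}. The $X^s(\R)$ bound passes to the limit, and so does \eqref{eq Bound}, by weak lower semicontinuity of the $H^1$ norm. Lipschitz dependence on bounded sets now follows from \eqref{eq Stability}.

Finally, $H^s\hookrightarrow L^4$, so any solution that is continuous in $H^s$ belongs to $X^0$ on compact intervals. Uniqueness follows from \eqref{eq Stability} with $\alpha=0$.

\subsection{Step 4: proof of scattering}
For $t_1<t_2$, Duhamel's formula, Theorem \ref{thm Strichartz} and \eqref{eq Trilinear} give
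\begin{align*}
\norm{e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)}_{H^s}\lesssim\norm{u}_{L^4([t_1,t_2]\times\h^2)}^2\norm{u}_{X^s(\R)}.
\end{align*}
The right side tends to $0$ as $t_1,t_2\to+\infty$, and as $t_1,t_2\to-\infty$. Hence the limits $u_\pm=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $H^s$, which is \eqref{eq Scattering}. Theorem \ref{thm Main} is proved. \qed

\end{document}
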